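\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\newcommand{\D}{\mathcal D}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Bc}{\mathcal B_c(X)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\epf}{\quad$\blacksquare$\vspace{2mm}}

\begin{document}

\begin{center}
\LARGE\bf On the Exact Range of the Spectral Representation for Correlation Measures
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bf Abstract\end{center}
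\begin{small}
\noindent Let $\rho$ be a normalized, locally finite, $\star$-positive definite measure on the space of finite configurations in $X$. Under bounds on the growth of its masses $\rho(\Gamma_\Lambda^{(n)})$, it is known that $\rho$ is the correlation measure of a point process $\mu$ and that the $K$-transform is a Fourier transform onto $L^2(\mu)$. We find the exact condition on the masses under which this is true: the one-dimensional moment problem they define must have infinite index of determinacy. This condition allows arbitrarily fast growth. Every possible sequence of masses that violates it belongs to a $\star$-positive definite measure which is not a correlation measure. In particular, for nondecreasing $b_n$, the bound $n!\,\rho(\Gamma_\Lambda^{(n)})\le C_\Lambda^nb_n^{2n}$ is sufficient if and only if $\sum_n1/b_n=\infty$. We also show that the spectral representation holds for an individual $\rho$ if and only if the field operators are essentially selfadjoint.
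\vspace{3mm}

\noindent 2020 {\it Mathematics Subject Classification}. Primary 60G55, 44A60. Secondary 47B25.
\end{small}

\section{Introduction}

A point process in a locally compact space $X$ is a probability measure $\mu$ on the space $\Gamma_X$ of locally finite subsets of $X$. It is often specified through a measure on the smaller space $\Gamma_{X,0}$ of finite subsets. The two spaces are linked by Lenard's $K$-transform,
$$(KG)(\gamma):=\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta),$$
and a measure $\rho$ on $\Gamma_{X,0}$ is the correlation measure of $\mu$ if $\int KG\,d\mu=\int G\,d\rho$ for all measurable $G\ge0$.

Lenard \cite{Len2} characterized correlation measures by the requirement that $\int G\,d\rho\ge0$ whenever $KG\ge0$. It is simpler to test only those $G$ for which $KG$ is a square. This weaker requirement is the $\star$-positive definiteness of Kondratiev and Kuna \cite{KK}. Our subject is the question of when it is enough.

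Let $\Gamma_\Lambda^{(n)}$ be the set of $n$-point subsets of $\Lambda$. For a manifold $X$, Berezansky, Kondratiev, Kuna and Lytvynov \cite{BKKL} showed that $\star$-positive definiteness is enough if
\begin{equation}\label{old}
\rho(\Gamma_\Lambda^{(n)})\le C_\Lambda^n\ \text{ for compact }\Lambda,\qquad
\rho(\Gamma_U^{(n)})\le(2+\eps)^{-n}\ \text{ for small open }U.
\end{equation}
They also identified $K$ with the Fourier transform of a family of commuting selfadjoint operators $A_\fii^\sim$ in a Hilbert space $\Hi_\rho$. This approach was developed in \cite{Ber,BM}, and Lytvynov and Mei \cite{LM} extended the theorem to locally compact spaces under a bound similar to \eqref{old}. The widest range of growth known to us is due to Infusino and Kuna \cite[Corollary~2.11]{IK}, who build on \cite{IKR}. For $X=\R^d$ they use a quasi-analyticity condition of Stieltjes type, which admits moments of size $(Cn^2\log^2n)^n$, and they require positive definiteness of certain shifted sequences as well. For uniqueness, growth conditions of this kind go back to \cite{Len1}.

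In Section~2 we work with no growth condition. We prove that the whole conclusion of \cite{BKKL} is equivalent to the essential selfadjointness of the operators $A_\fii$ (Theorem~\ref{th1}). Their strong commutativity, the concentration of the spectral measure on $\Gamma_X$ and its uniqueness then follow automatically.

In Section~3 we regard the numbers $r_n=\rho(\Gamma_\Lambda^{(n)})$ as binomial moments of one real variable. We show that the conclusion holds if, for arbitrarily large $\Lambda$, this moment problem has infinite index of determinacy. We call this condition (D). It is compatible with arbitrarily fast growth of $r_n$. It is also sufficient that $\sum_n(n!\,r_n)^{-1/(2n)}=\infty$ in a neighborhood of each point (Theorem~\ref{th2}). Thus either of the two bounds in \eqref{old} suffices without the other.

In Section~4 we prove that (D) is the weakest possible hypothesis on the sequence $(r_n)$. Whenever it fails, there is a $\star$-positive definite measure with the same masses which is not a correlation measure (Theorem~\ref{th3}). So $\star$-positive definiteness is strictly weaker than Lenard's positivity, and we obtain the exact threshold of growth. For example, the bound
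$$\rho(\Gamma_\Lambda^{(n)})\le C_\Lambda^n\,n!\,(\log(n+1))^{\beta n}$$
is sufficient precisely when $\beta\le2$. We also show that (D) cannot be imposed merely on the members of a cover of $X$.

Several of our tools are borrowed. Lemma~\ref{lem2} is a form of Nelson's domination argument \cite{Nel}. The use of $L^4$-approximation follows Berg and Christensen \cite{BC} and Petersen \cite{Pet}. Indices of density and determinacy were introduced in \cite{BT,BD}; Berg and Thill \cite{BT} used them to study the density of polynomials for rotation invariant measures, where the radius plays the role of our particle number. Lemma~\ref{lem4} adapts the extreme point method of de~Branges \cite{dB}; see \cite{BS} for its use on discrete sets. The orthogonal decomposition in Section~4 is Hoeffding's \cite{Hoe}.

\section{Selfadjointness of the field operators and the $K$-transform}

Let $X$ be a locally compact, second countable Hausdorff space, and let $\Bc$ be the family of its relatively compact Borel sets. Let $\D$ be the space $C_0(X)$ of continuous functions with compact support; if $X$ is a manifold, one may take $\D=C_0^\infty(X)$ instead. We use real scalars, since complexification changes none of the statements.

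For $\Lambda\in\Bc$, put $\Gamma_\Lambda:=\bigsqcup_{n\ge0}\Gamma_\Lambda^{(n)}$. Let $B_{\rm bs}$ be the space of bounded measurable functions on $\Gamma_{X,0}$ that vanish outside some set $\bigsqcup_{n\le d}\Gamma_\Lambda^{(n)}$. The convolution
$$(G_1\star G_2)(\eta):=\sum_{\xi\cup\zeta=\eta}G_1(\xi)G_2(\zeta),$$
in which $\xi$ and $\zeta$ may overlap, satisfies $K(G_1\star G_2)=KG_1\cdot KG_2$. By M\"obius inversion, $K$ is injective. We may therefore work in the algebra $\Pol:=K(B_{\rm bs})$ of functions on $\Gamma_X$. It contains
$$\la\fii,\gamma\ra:=\sum_{x\in\gamma}\fii(x),\qquad N_\Lambda(\gamma):=|\gamma\cap\Lambda|,\qquad \binom{N_\Lambda}n=K\one_{\Gamma_\Lambda^{(n)}}.$$
We use three subsets of $\Pol$:
\begin{itemize}
\item the algebra $\Pol^0$ generated by $1$ and the functions $\la\fii,\cdot\ra$, $\fii\in\D$;
\item the algebra $\Pol_\Lambda$ of all $KG$ with $G=0$ outside $\Gamma_\Lambda$;
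\item the cone $\Pol^+$ of all $KG$ with $G\ge0$, which is closed under products.
\end{itemize}
We write $F\preceq F'$ if $F'-F\in\Pol^+$.

For a measure $\rho$ on $\Gamma_{X,0}$, put $L(KG):=\int G\,d\rho$. Our standing assumptions are the following.

\begin{description}
\item[\rm(A1)] {\it Normalization}: $\rho(\{\varnothing\})=1$.
\item[\rm(A2)] {\it Local finiteness}: $\rho(\Gamma_\Lambda^{(n)})<\infty$ for all $n\in\N$ and $\Lambda\in\Bc$.
\item[\rm(A3)] {\it $\star$-positive definiteness}: $L(F^2)\ge0$ for all $F\in\Pol^0$.
\end{description}

They follow from the assumptions with the same labels in \cite{BKKL}, because the $K$-image of the test space used there lies between $\Pol^0$ and $\Pol$.

We say that $KG_k\to KG$ {\it boundedly} if the $G_k$ are uniformly bounded, vanish outside a common set $\bigsqcup_{n\le d}\Gamma_\Lambda^{(n)}$, and converge to $G$ pointwise. Sums and products respect this convergence. So does $L$, by (A2).

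\begin{lem}\label{lem1}
{\rm1)} A subset of $\Pol$ which contains $\Pol^0$ and is closed under bounded convergence equals $\Pol$. The same holds for $\Pol_\Lambda$, with $\Pol^0$ replaced by the algebra generated by $1$ and $\la\fii\one_\Lambda,\cdot\ra$, $\fii\in\D$.

{\rm2)} Each $P\in\Pol^+\cap\Pol_\Lambda$ is a bounded limit of finite sums of squares of elements of $\Pol_\Lambda$.

{\rm3)} Under {\rm(A1)--(A3)}, $L(PF^2)\ge0$ for all $P\in\Pol^+$ and $F\in\Pol$.
\end{lem}

\pf 1) The smallest such subset $\mathcal S$ is a vector space. Regard a symmetric function on $X^n$ as a function on $\Gamma_{X,0}$ which vanishes outside $\Gamma_X^{(n)}$. By Newton's identities, $K(\fii^{\otimes n})$ is a polynomial in the functions $\la\fii^i,\cdot\ra$, so it lies in $\Pol^0$.

Fix an open $U\in\Bc$, and consider the bounded Borel functions on $U^n$ whose symmetrizations are mapped by $K$ into $\mathcal S$. They form a vector space closed under bounded pointwise limits. By polarization, this space contains $\fii_1\otimes\dots\otimes\fii_n$ for all $\fii_i\in\D$ supported in $U$, and hence it contains the constants. By the monotone class theorem, it contains all bounded Borel functions. Thus $\mathcal S=\Pol$. For the second statement, apply the homomorphism $KG\mapsto K(G\one_{\Gamma_\Lambda})$ of $\Pol$ onto $\Pol_\Lambda$, which respects bounded convergence.

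2) Let $P=KH$. Choose successively finer finite measurable partitions $\pi_k$ of $\Gamma_\Lambda$ which together separate points. Then
$$\sum_{B\in\pi_k}\big(K(\sqrt H\,\one_B)\big)^2=KH_k,\qquad H_k(\eta)=\sum\sqrt{H(\xi)H(\zeta)},$$
where the last sum is over the pairs with $\xi\cup\zeta=\eta$ that lie in a common cell of $\pi_k$. For fixed $\eta$ and large $k$, only $\xi=\zeta=\eta$ remains. If $H(\eta)=0$ for $|\eta|>d$, then $H_k\le3^{2d}\sup H$, and $H_k(\eta)=0$ for $|\eta|>2d$.

3) By 1), $L(F^2)\ge0$ for all $F\in\Pol$. Now use 2).\epf

Let $\Hi_\rho$ be the Hilbert space obtained from $\Pol$ and the form $(F,F'):=L(FF')$ by factorization and completion. We use the same letter for a function and its class. Multiplication by $P\in\Pol$ is a well-defined symmetric operator on the classes, since $\|PF\|^2\le\|F\|\,\|P^2F\|$. Let $A_\fii$ be multiplication by $\la\fii,\cdot\ra$.

Bounded convergence implies convergence in $\Hi_\rho$. Hence, by Lemma~\ref{lem1}, $\Pol^0$ is dense in $\Hi_\rho$, and $A_\fii$ has the same closure $A_\fii^\sim$ on $\Pol^0$ as on $\Pol$. So $\Hi_\rho$ and $A_\fii^\sim$ are the objects of \cite{BKKL}. In our notation, their map $K$ sends the class of $F$ to the function $F$.

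\begin{lem}\label{lem2}
Assume {\rm(A1)--(A3)}. Let $\Q$ be $\Pol$ or $\Pol_\Lambda$, and let $\Hi$ be its closure in $\Hi_\rho$. Suppose that $S\in\Q$, $1\preceq S$, and $S\Q$ is dense in $\Hi$. For $P\in\Q$ with $-cS\preceq P\preceq cS$ for some $c>0$, the formula
$$T_P(SF):=PF,\qquad F\in\Q,$$
defines a bounded selfadjoint operator in $\Hi$. These operators commute, and $R:=T_1$ is nonnegative and injective. Multiplication by $P$ is essentially selfadjoint on $\Q$, and its closure $P^\sim$ has the graph
\begin{equation}\label{graph}
\{(u,v)\in\Hi\times\Hi:\ T_Pu=Rv\}.
\end{equation}
\end{lem}

\pf Since $(cS-P)(cS+P)\in\Pol^+$, Lemma~\ref{lem1} gives $\|PF\|\le c\|SF\|$. The identities
$$(T_PSF,SF')=L(PSFF'),\qquad (T_PSF,T_{P'}SF')=L(PP'FF')$$
show that the operators are selfadjoint and commute, and that $R\ge0$. The range of $R$ contains $\Q$, so $R$ is injective.

The relation $(PF,u)=(F,v)$ for all $F\in\Q$ is equivalent to $T_Pu=Rv$. Thus \eqref{graph} is the graph of the adjoint. The graph of $P^\sim$ contains $(Rw,T_Pw)$ for $w\in S\Q$, and hence for all $w\in\Hi$. Given $(u,v)$ in \eqref{graph}, put $J_\eps:=\one_{[\eps,\infty)}(R)$ and $w:=R^{-1}J_\eps u$. Then $(Rw,T_Pw)=(J_\eps u,J_\eps v)$, which tends to $(u,v)$ as $\eps\to0$.\epf

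Recall that a nonnegative symmetric operator $A$ is essentially selfadjoint if and only if $1+A$ has dense range.

\begin{thm}\label{th1}
Under {\rm(A1)--(A3)}, the following statements are equivalent.
\begin{description}
\item[\rm(a)] Each $A_\fii$, $\fii\in\D$, is essentially selfadjoint.
\item[\rm(b)] For each compact $\Lambda$, there is $S\in\Pol$ such that $1+N_\Lambda\preceq S$ and $S\Pol$ is dense in $\Hi_\rho$.
\item[\rm(c)] There is a unique probability measure $\mu$ on $\Gamma_X$ with correlation measure $\rho$. The map $K$ extends to a unitary operator from $\Hi_\rho$ onto $L^2(\Gamma_X,\mu)$, and it takes each $A_\fii^\sim$ to the selfadjoint operator of multiplication by $\la\fii,\cdot\ra$.
\end{description}
\end{thm}

\pf Clearly (c) implies (a). To get (b) from (a), take $S=1+\la\fii,\cdot\ra$ with $\fii\ge\one_\Lambda$. Now assume (b).

{\it Step 1. The particle number is an integer.} Fix $\Lambda\in\Bc$ and write $N=N_\Lambda$. By Lemmas~\ref{lem1} and~\ref{lem2}, $N^\sim$ is nonnegative and selfadjoint in $\Hi_\rho$. Let $E_\Lambda$ be its spectral resolution. Lemma~\ref{lem2} now applies with $\Q=\Pol$ and $S=1+N$, and then $R=(1+N^\sim)^{-1}$.

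For $P=\la\fii\one_\Lambda,\cdot\ra$, each $E_\Lambda(B)$ commutes with $T_P$ and $R$, so it preserves \eqref{graph}. Consequently
\begin{equation}\label{comm}
(E_\Lambda(B)PF,F')=(E_\Lambda(B)F,PF'),\qquad F,F'\in\Pol.
\end{equation}
The functions $P$ satisfying \eqref{comm} form an algebra closed under bounded convergence. Hence \eqref{comm} holds for all $P\in\Pol_\Lambda$.

Put $L_B(F):=(E_\Lambda(B)F,1)$. For $P\in\Pol_\Lambda$ we get $L_B(P^2)=(E_\Lambda(B)P,P)\ge0$. By part 2) of Lemma~\ref{lem1},
\begin{equation}\label{pos}
L_B\ge0\quad\text{on }\Pol^+\cap\Pol_\Lambda.
\end{equation}
In particular, the measure $\nu:=(E_\Lambda(\cdot)1,1)$ satisfies $\int_B\binom xj\,\nu(dx)\ge0$ for all $B$ and $j$. If $x\notin\N_0$, then $\binom xj<0$ for some $j$. Thus $\nu(\N_0)=1$. Writing $L_n:=L_{\{n\}}$, we obtain
$$L=\sum_{n\ge0}L_n,\qquad L_n(p(N)F)=p(n)L_n(F)\quad\text{for every polynomial }p.$$

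{\it Step 2. Local distributions.} For measurable $A\subset\Gamma_\Lambda^{(n)}$, set $\mu_\Lambda(A):=L_n(K\one_A)$. By \eqref{pos} and continuity under bounded convergence, this defines a measure on $\Gamma_\Lambda$. We claim that
\begin{equation}\label{level}
L_n(F)=\int_{\Gamma_\Lambda^{(n)}}F\,d\mu_\Lambda,\qquad F\in\Pol_\Lambda.
\end{equation}
It suffices to take $F=KG$ with $G\ge0$ vanishing outside $\Gamma_\Lambda^{(j)}$. Counting the $i$-point sets that contain a given $j$-point set gives
$$\binom{N-j}{i-j}F=K\big(\one_{\Gamma_\Lambda^{(i)}}F\big),\qquad i\ge j.$$
If $j\le n$, take $i=n$ and apply $L_n$ to get \eqref{level}. If $j>n$, take $i=j+1$. Then \eqref{pos} gives both $L_n(F)\ge0$ and $(n-j)L_n(F)\ge0$, so both sides of \eqref{level} vanish. Summing over $n$, we find that $\mu_\Lambda$ is a probability measure and that $L(F)=\int F\,d\mu_\Lambda$ on $\Pol_\Lambda$.

{\it Step 3. Consistency.} Let $\Lambda\subset\Lambda'$ and $u:=E_{\Lambda'}(\{n'\})1$. Apply Lemma~\ref{lem2} with $S=1+N_{\Lambda'}$. The range of $E_{\Lambda'}(\{n'\})$ is invariant under $T_{N_\Lambda}$, and on it $N_\Lambda^\sim=(1+n')T_{N_\Lambda}$ by \eqref{graph}. Hence $u$ lies in a bounded spectral subspace of $N_\Lambda^\sim$.

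Let $F=K\one_A$ with $A\subset\Gamma_\Lambda^{(n)}$. The signed measure $(E_\Lambda(\cdot)F,u)$ has compact support. By \eqref{level} for $\Lambda'$, its moments are
$$(N_\Lambda^kF,u)=\int_{\Gamma_{\Lambda'}^{(n')}}N_\Lambda^kF\,d\mu_{\Lambda'}.$$
Compactly supported signed measures with equal moments coincide, so
$$(E_\Lambda(\{n\})F,u)=\mu_{\Lambda'}\{\eta:\ |\eta|=n',\ \eta\cap\Lambda\in A\}.$$
Summation over $n'$ shows that $\mu_\Lambda$ is the image of $\mu_{\Lambda'}$ under $\eta\mapsto\eta\cap\Lambda$. Kolmogorov's theorem, applied along a compact exhaustion of $X$, gives a measure $\mu$ on $\Gamma_X$ with these local distributions. By Step~2, its correlation measure is $\rho$.

{\it Step 4. Uniqueness and unitarity.} Let $\mu$ be any probability measure with correlation measure $\rho$. The identity map of $\Pol$ extends to an isometry $V\colon\Hi_\rho\to L^2(\mu)$. The equality
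$$V(1+N_\Lambda^\sim)^{-1}=(1+N_\Lambda)^{-1}V$$
holds on the dense set $(1+N_\Lambda)\Pol$, and so everywhere. Hence $VE_\Lambda(\{n\})=\one_{\{N_\Lambda=n\}}V$. For $A\subset\Gamma_\Lambda^{(n)}$, this gives
$$VE_\Lambda(\{n\})K\one_A=\one_{\{\gamma:\,\gamma\cap\Lambda\in A\}}.$$
Taking the scalar product with $1$ shows that $\mu$ has the local distributions $\mu_\Lambda$, so $\mu$ is unique. The indicators on the right are total in $L^2(\mu)$, so $V$ is onto. Finally, $A_\fii^\sim$ is selfadjoint by Lemma~\ref{lem2}. Thus $VA_\fii^\sim V^{-1}$ is a selfadjoint restriction of multiplication by $\la\fii,\cdot\ra$, and the two operators coincide.\epf

\section{Sufficient conditions in terms of the masses of $\rho$}

A sequence $r=(r_n)_{n\ge0}$ of nonnegative numbers defines a linear functional $\ell$ on $\R[x]$ by $\ell\big(\binom xn\big):=r_n$. We consider two conditions on $r$.

\begin{description}
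\item[\rm(D)] {\it Infinite index of determinacy}: for every $d\in\N_0$,
$$\inf\big\{\ell\big((1+x)^dp^2\big):\ p\in\R[x],\ p(-1)=1\big\}=0.$$
\item[\rm(C)] {\it Stieltjes--Carleman condition}: $\sum_{n\ge1}(n!\,r_n)^{-1/(2n)}=\infty$, where a term with $r_n=0$ counts as $\infty$.
\end{description}

We say that $\Lambda\in\Bc$ satisfies one of these conditions if the sequence $r_n=\rho(\Gamma_\Lambda^{(n)})$ does. For this sequence $\ell(p)=L(p(N_\Lambda))$. By Lemma~\ref{lem1}, $\ell(p^2)\ge0$ and $\ell(xp^2)\ge0$ for all $p$. By Stieltjes' theorem, $\ell$ is therefore integration against a probability measure $\nu$ on $[0,\infty)$.

\begin{rem}\label{rem1}{\rm
The infimum in (D) is the largest mass that a measure on $\R$ with the moments of $(1+x)^d\nu$ can have at $-1$; see \cite{Akh}. It vanishes exactly when $(1+x)^d\nu$ is determinate, which explains the name. With $s_k:=\ell((1+x)^k)$, the infimum over polynomials of degree at most $n$ equals
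$$\det(s_{d+i+j})_{i,j=0}^n\big/\det(s_{d+i+j})_{i,j=1}^n$$
whenever the denominator is nonzero. So (D) is an explicit condition on the masses.}
\end{rem}

\begin{lem}\label{lem3}
Assume {\rm(A1)--(A3)}. If $\Lambda$ satisfies {\rm(C)}, then
\begin{equation}\label{four}
\inf\{\ell(p^4):\ p(-1)=1\}=0.
\end{equation}
In particular, $\Lambda$ satisfies {\rm(D)}.
\end{lem}

\pf If $r_n=0$, the Cauchy--Schwarz inequality for the nonnegative form $\ell\big(\binom xnpq\big)$ gives $r_k=0$ for all $k\ge n$. Hence every tail of the series in (C) diverges.

The numbers $t_n:=s_n^{1/(2n)}\ge1$ are nondecreasing. Treating $x\ge2n$ and $0\le x\le2n$ separately, one finds
$$(1+x)^n\le3^nn!\binom xn+2(6n)^n,\qquad x\ge0.$$
Thus $t_n\le C\big((n!\,r_n)^{1/(2n)}+\sqrt n\big)$. If $\sum1/t_n$ were finite, monotonicity would give $t_n/n\to\infty$. Then $t_n\le2C(n!\,r_n)^{1/(2n)}$ for large $n$, contrary to (C). So $\sum1/t_n=\infty$, and also $\sum1/t_{4n}=\infty$.

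Suppose that \eqref{four} fails. By the Hahn--Banach theorem, $p(-1)=\int pf\,d\nu$ for some $f\in L^{4/3}(\nu)$ and all $p$. Then $f^+\nu$ and $\delta_{-1}+f^-\nu$ are different measures on $[-1,\infty)$ with the same moments. By H\"older's inequality,
$$\int(1+x)^nf^+\,d\nu\le\|f\|_{4/3}\,t_{4n}^{2n}.$$
This contradicts Carleman's theorem \cite{Akh}, by which moments $a_n$ with $\sum a_n^{-1/(2n)}=\infty$ belong to at most one measure on $[0,\infty)$. Finally, (D) follows from \eqref{four} by the Cauchy--Schwarz inequality.\epf

\begin{thm}\label{th2}
Let $\rho$ satisfy {\rm(A1)--(A3)} and one of the following conditions:
\begin{description}
\item[\rm(i)] each compact set is contained in a set from $\Bc$ satisfying {\rm(D)};
\item[\rm(ii)] each compact set is covered by finitely many sets from $\Bc$ satisfying {\rm(C)}.
\end{description}
Then statement {\rm(c)} of Theorem~{\rm\ref{th1}} holds. In particular, $\rho$ is the correlation measure of exactly one point process.
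\end{thm}

\pf Fix a compact $\Lambda_0$. We verify (b) for it.

(i) Let $\Lambda\supset\Lambda_0$ satisfy (D), and let $F\in\Pol_\Lambda$. The function $K^{-1}\big((1+N_\Lambda)^d\big)$ is nonnegative, and it is at least $1$ on $\Gamma_\Lambda^{(j)}$ for $j\le d$. Hence $F^2\preceq C(1+N_\Lambda)^d$ for some $C$ and $d$. By Lemma~\ref{lem1},
$$\|p(N_\Lambda)F\|^2\le C\,\ell\big((1+x)^dp^2\big).$$
If $p(-1)=1$, then $F-p(N_\Lambda)F\in(1+N_\Lambda)\Pol_\Lambda$. So (D) implies that $(1+N_\Lambda)\Pol_\Lambda$ is dense in the closure of $\Pol_\Lambda$. By Lemma~\ref{lem2}, multiplication by $N_{\Lambda_0}$ is essentially selfadjoint on $\Pol_\Lambda$. Thus the closure of $(1+N_{\Lambda_0})\Pol$ contains $\Pol_\Lambda$. These algebras $\Pol_\Lambda$ exhaust $\Pol$, and (b) holds with $S=1+N_{\Lambda_0}$.

(ii) Let $\Lambda_1,\dots,\Lambda_k$ satisfy (C) and cover $\Lambda_0$. For $F\in\Pol$,
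$$\|p(N_{\Lambda_i})F\|^2\le\|F^2\|\,L\big(p(N_{\Lambda_i})^4\big)^{1/2}.$$
By \eqref{four}, every $F$ lies in the closure of $(1+N_{\Lambda_i})F\Pol$. Applying this for $i=1,\dots,k$ in turn shows that $S\Pol$ is dense for $S:=\prod_{i=1}^k(1+N_{\Lambda_i})$. Clearly $1+N_{\Lambda_0}\preceq S$.\epf

\begin{rem}{\rm
Condition (D) implies no bound on the growth of $r_n$. Take integers $0<x_1<x_2<\dotsb$, and let the number of particles have the law
$$\nu=c\sum_{i\ge1}2^{-i}(1+x_i)^{-3i}\delta_{x_i},$$
where $c\ge1$ is the normalizing constant. The polynomial $p_k:=\prod_{i\le k}(x_i-x)/(x_i+1)$ satisfies $p_k(-1)=1$, and $|p_k(x)|\le(1+x)^k$ for $x\ge0$. Hence $\int(1+x)^dp_k^2\,d\nu\le c\,2^{-k}$ for $k\ge d$, and (D) holds. On the other hand, $r_n\ge2^{-i}(1+x_i)^{-3i}\binom{x_i}n$. Using this for $3i<n\le3i+3$ and choosing the $x_i$ large, we can make $(r_n)_{n\ge4}$ exceed any prescribed sequence.}
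\end{rem}

\section{Positive definite measures which are not correlation measures}

We now prove the converse of part (i) of Theorem~\ref{th2}. The first step extracts from the distribution of the particle number a sparse part whose index of determinacy is large but finite.

\begin{lem}\label{lem4}
Let $\nu$ be a probability measure on $\N_0$ whose binomial moments are finite and violate {\rm(D)}. For every sufficiently large integer $s$, there is a function $\sigma\colon\N_0\to\R$ with infinite support $Z$ such that:

{\rm1)} $\sigma(k)^2\le(1+k)^{2s}\nu(k)$, and $\sum_k\sigma(k)p(k)=0$ for all $p\in\R[x]$;

{\rm2)} the polynomials are dense in $L^2(Z,\sigma^2)$;

{\rm3)} $\kappa(t):=|Z\cap[0,t]|=o(t)$ as $t\to\infty$.
\end{lem}

\pf Let (D) fail for the exponent $d$. Then there is $f\in L^2((1+x)^d\nu)$ with $p(-1)=\int pf\,(1+x)^d\,d\nu$ for all $p$. The sequence $\sigma_0(k):=(1+k)^{d+1}f(k)\nu(k)$ is nonzero and annihilates the polynomials. It satisfies $|\sigma_0(k)|\le C(1+k)^{1+d/2}\nu(k)^{1/2}$.

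Let $s\ge d+3$ and $w(k):=(1+k)^s\nu(k)^{1/2}$. This weight decreases faster than any power of $k$. Consider the summable sequences $a$ on the support of $\nu$ with
$$\sum_k|a(k)|\le1,\qquad\sum_ka(k)w(k)p(k)=0\quad\text{for all }p\in\R[x].$$
They form a convex, weak-$*$ compact set, which contains a nonzero multiple of $\sigma_0/w$. By the Krein--Milman theorem, it has an extreme point $a\ne0$. Put $\sigma:=aw$. Then 1) holds, and $Z$ is infinite by polynomial interpolation. Moreover:
\begin{quote}
$(*)$ If $u$ is bounded on $Z$ and $u\sigma$ annihilates the polynomials, then $u$ is constant.
\end{quote}
Indeed, we may assume that $u$ is real. After subtracting a constant and rescaling, we have $\sum u|a|=0$ and $|u|\le1$. Both $(1+u)a$ and $(1-u)a$ then belong to our convex set, so $u=0$.

If $v\in L^2(Z,\sigma^2)$ is orthogonal to the polynomials, then $(*)$ applies to the square summable sequence $u=v\sigma$. Since $Z$ is infinite, $u=0$. This proves 2).

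To prove 3), let $\Phi(z):=\sum_k\sigma(k)/(z-k)$. If $\Phi(z_0)=0$ for some $z_0\notin Z$, then
$$\sum_k\frac{\sigma(k)p(k)}{k-z_0}=\sum_k\sigma(k)\,\frac{p(k)-p(z_0)}{k-z_0}=0$$
for all $p$, contrary to $(*)$. Thus $\Phi(z)\sin\pi z$ is an entire function of exponential type, real on $\R$, whose zeros are simple and form the set $\Z\setminus Z$. Dividing its Hadamard product by that of $\sin\pi z$, we get
$$|\Phi(iy)|\le C\prod_{k\in Z\setminus\{0\}}(1+y^2/k^2)^{-1/2}\le C'\,2^{-\kappa(|y|)/2},\qquad|y|\ge1.$$
The nonzero function $z\Phi(z)/(z-1)$ is bounded and holomorphic in the left half-plane. So the logarithm of its modulus on the imaginary axis is integrable against $dy/(1+y^2)$. Hence $\int_1^\infty\kappa(y)y^{-2}\,dy<\infty$, and $\kappa(t)/t\le\int_t^\infty\kappa(y)y^{-2}\,dy\to0$.\epf

Fix an uncountable $\Lambda\in\Bc$. It contains disjoint Borel sets $X_1,X_2$ which carry nonatomic probability measures $m_1,m_2$. Choose $A_i\subset X_i$ with $m_i(A_i)=1/2$. Let
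$$M_k^i(F):=\int F(\{x_1,\dots,x_k\})\,dm_i^{\otimes k}$$
be the expectation for $k$ independent points with law $m_i$. The corresponding correlation measure is $\binom kjm_i^{\otimes j}$ on $j$-point configurations.

A function in $L^2(m_1^{\otimes j})$ is called {\it degenerate} if its integral in each single variable vanishes. Every function in $L^2(m_1^{\otimes k})$ is uniquely a sum, over $J\subset\{1,\dots,k\}$, of degenerate functions of $x_J:=(x_i)_{i\in J}$, and the summands are orthogonal. For $F=KG\in\Pol$, decompose the restriction of $G$ to $i$-point subsets of $X_1$ in this way, as $\sum_Jg_{i,|J|}(x_J)$ with symmetric $g_{i,j}$. Then
$$F(\{x_1,\dots,x_k\})=\sum_Jf_{|J|}(k;x_J),\qquad f_j(k):=\sum_{i\ge j}\binom{k-j}{i-j}g_{i,j}.$$
Thus $f_j(k)$ is a polynomial in $k$ with values in $L^2(m_1^{\otimes j})$, and
\begin{equation}\label{hoeff}
M_k^1(F^2)=\sum_{j\le k}\binom kj\|f_j(k)\|^2.
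\end{equation}

\begin{thm}\label{th3}
Let $\Lambda\in\Bc$ be uncountable, and let $r_n=\rho_0(\Gamma_\Lambda^{(n)})$ for some $\rho_0$ satisfying {\rm(A1)--(A3)}. The following statements are equivalent.
\begin{description}
\item[\rm(i)] The sequence $r$ satisfies {\rm(D)}.
\item[\rm(ii)] Every measure $\rho$ which is concentrated on $\Gamma_\Lambda$, satisfies {\rm(A1)--(A3)}, and has $\rho(\Gamma_\Lambda^{(n)})=r_n$ for all $n$ is a correlation measure.
\end{description}
\end{thm}

\pf A measure concentrated on $\Gamma_\Lambda$ has the same masses in every set containing $\Lambda$. So (i) implies (ii) by Theorem~\ref{th2}.

Suppose that (D) fails. By Lemma~\ref{lem1}, the restriction of $\rho_0$ to $\Gamma_\Lambda$ satisfies (A1)--(A3). If it is not a correlation measure, we are done. Otherwise $r$ is the sequence of binomial moments of a probability measure $\nu$ on $\N_0$. Apply Lemma~\ref{lem4} with $s\ge3$, and put
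$$\nu_1(k):=\sigma(k)^2(1+k)^{-2s},\qquad\nu_2:=\nu-\nu_1\ge0.$$
Choose $n\in Z$ with $2\kappa(n)+2s+2\le n/2$, and let $\alpha:=\nu_1(n)>0$.

{\it Step 1. An inequality for polynomials.} Let $Q(x):=\prod_{k\in Z,\,k<n}(x-k)$. For every polynomial $p$,
$$\sigma(n)Q(n)p(n)=-\sum_{k>n}\sigma(k)Q(k)p(k).$$
For $n/2\le j\le n$, the choice of $n$ gives $\sum_{k>n}Q(k)^2(1+k)^{2s}\binom kj^{-1}<\infty$. By the Cauchy--Schwarz inequality, there is $\delta>0$, independent of $p$, such that
\begin{equation}\label{eval}
\sum_{k>n}\nu_1(k)\binom kjp(k)^2\ge\delta\binom njp(n)^2,\qquad n/2\le j\le n.
\end{equation}
Taking coordinates, we see that the same holds for polynomials with values in a Hilbert space.

{\it Step 2. The measure.} Let $h:=\one_{A_1}-\one_{X_1\setminus A_1}$ and $W:=K(h^{\otimes n})$. Put
$$\eps:=\min\Big\{\frac\alpha4,\ \frac\delta3,\ \sum_{k>n}\nu_1(k)\Big\}>0,$$
and define
\begin{equation}\label{def}
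L(F):=\sum_k\nu_1(k)M_k^1(F)+\sum_k\nu_2(k)M_k^2(F)+(\alpha+\eps)M_n^1(WF).
\end{equation}
The two sums give the expectation of a point process whose correlation measure has the masses $r$. Since $\int h\,dm_1=0$, the last term changes this measure only on $n$-point configurations, by $(\alpha+\eps)h^{\otimes n}m_1^{\otimes n}$. The change has total mass zero. The result is nonnegative, because $\alpha+\eps\le\sum_k\binom kn\nu_1(k)$. Hence $L(KG)=\int G\,d\rho$ for a measure $\rho$ on $\Gamma_\Lambda$ with the masses $r$.

{\it Step 3. Positive definiteness.} For $F\in\Pol$, let $u\in L^2(m_1^{\otimes n})$ be its restriction to $n$-point subsets of $X_1$. Norms in this step refer to that space. Write $u=u_0+u_1$, where $u_0$ collects the degenerate components with $|J|<n/2$. By \eqref{hoeff} and \eqref{eval},
$$\sum_{k>n}\nu_1(k)M_k^1(F^2)\ge\delta\|u_1\|^2.$$
On $n$-point subsets of $X_1$ we have $W=h(x_1)\dotsm h(x_n)=\pm1$. Therefore
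\begin{align}
L(F^2)&\ge\alpha\|u\|^2+(\alpha+\eps)(Wu,u)+\delta\|u_1\|^2\notag\\
&\ge\frac\alpha2\|u+Wu\|^2+\delta\|u_1\|^2-\eps\|u\|^2.\label{lower}
\end{align}
Two sets with fewer than $n/2$ elements cannot cover $\{1,\dots,n\}$, so $(Wu_0,u_0)=0$. It follows that
$$\|u_0\|^2=(u+Wu,u_0)-(Wu_1,u_0)\le\big(\|u+Wu\|+\|u_1\|\big)\|u_0\|.$$
Hence $\|u\|^2\le2\|u+Wu\|^2+3\|u_1\|^2$, and \eqref{lower} is nonnegative. This proves (A3).

{\it Step 4. There is no point process.} Write $N=N_{X_1}$. By part 2) of Lemma~\ref{lem4}, there are polynomials $q_i$ converging in $L^2(Z\setminus\{n\},\sigma^2)$ to $1/(x-n)$. Put
$$p_i(x):=\frac xn\big(1-(x-n)q_i(x)\big),$$
so that $p_i(0)=0$ and $p_i(n)=1$. Since $s\ge3$,
\begin{align*}
L\big((N-n)^2p_i(N)^2\big)&=\sum_k\nu_1(k)(k-n)^2p_i(k)^2\\
&\le C\sum_{k\ne n}\sigma(k)^2\Big(\frac1{k-n}-q_i(k)\Big)^2\to0.
\end{align*}
In particular, $p_i\to\one_{\{n\}}$ in $L^2(\nu_1)$.

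Suppose that $\rho$ is the correlation measure of some $\mu$. As $N$ is integer-valued, the same estimate gives $p_i(N)\to\one_{\{N=n\}}$ in $L^2(\mu)$. We have $W\in L^2(\mu)$, and $|W|=1$ on $\{N=n\}$. Also $M_k^1(W)=M_k^2(W)=0$ for all $k$. By \eqref{def},
$$0\le\int_{\{N=n\}}(1-W)\,d\mu=\lim_{i\to\infty}L\big((1-W)p_i(N)\big)=\alpha-(\alpha+\eps)<0,$$
which is impossible.\epf

\begin{rem}{\rm
Theorem~\ref{th3} concerns all measures with given masses; an individual correlation measure may violate (D). The proof also shows that no finite part of (D) is sufficient. Step~4 uses only the restriction of $\rho$ to $\Gamma_{X_1}$, whose masses are the binomial moments of $\nu_1+\nu_2(\N_0)\delta_0$. Take $p=-x(1-(1+x)q)$, with $q$ close to $1/(1+x)$ in $L^2(Z,\sigma^2)$. This shows that, for these masses, the infimum in (D) vanishes for all $d\le2s-4$, and $s$ may be arbitrarily large. In particular, it is not enough that the particle number have a determinate moment problem.}
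\end{rem}

\begin{cor}\label{cor1}
Let $X$ be uncountable, and let $0<b_1\le b_2\le\dotsb$. The assumptions {\rm(A1)--(A3)} and the bounds
\begin{equation}\label{growth}
n!\,\rho(\Gamma_\Lambda^{(n)})\le C_\Lambda^n\,b_n^{2n},\qquad n\in\N,\ \Lambda\in\Bc,
\end{equation}
force $\rho$ to be a correlation measure if and only if $\sum_n1/b_n=\infty$.
\end{cor}

\pf If the series diverges, then \eqref{growth} implies (C), and Theorem~\ref{th2} applies.

If it converges, we use the classical infinite convolution from the theory of quasi-analytic classes. Put $b_0:=b_1$, and choose $\theta>0$ with $2\theta\sum_{i\ge0}1/b_i<\pi$. The function
$$\psi(t):=\prod_{i\ge0}\Big(\frac{\sin(\theta t/b_i)}{\theta t/b_i}\Big)^2$$
satisfies $0\le t^{2n}\psi(t)\le Ct^{-2}(b_n/\theta)^{2n}$. It is the Fourier transform of a smooth probability density with compact support in $(-\pi,\pi)$. Differentiating the Fourier series of this density at $\pi$, we get
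\begin{equation}\label{flat}
\sum_{k\in\Z}(-1)^kk^{2n}\psi(k)=0,\qquad n\in\N_0.
\end{equation}
Let $\nu'$ and $\nu''$ be the probability measures proportional to $\sum\psi(k)\delta_{k^2}$, with the sum taken over even and over odd $k$, respectively. They are different. By \eqref{flat}, they have the same binomial moments $r_n$, and $n!\,r_n\le\int x^n\,d\nu'\le C_1^nb_n^{2n}$.

The point processes $\sum_k\nu'(k)M_k^1$ and $\sum_k\nu''(k)M_k^1$ are thus different and have the same correlation measure. By the uniqueness in Theorem~\ref{th2}, $r$ violates (D). Theorem~\ref{th3} now gives a measure which satisfies (A1)--(A3) and \eqref{growth} and is not a correlation measure.\epf

The choice $b_n=n(\log(n+1))^{\beta/2}$, $\beta\ge0$, gives the threshold stated in the Introduction. On a manifold we may take $m_1$, $hm_1$ and $m_2$ with smooth densities. The counterexamples in Corollary~\ref{cor1} then have smooth, compactly supported correlation functions.

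Our last result shows that the two parts of Theorem~\ref{th2} cannot be merged by replacing (C) with (D) in part (ii).

\begin{prop}\label{prop1}
There is a measure $\rho$ on $\Gamma_{X_1\cup X_2}$ satisfying {\rm(A1)--(A3)} such that both $X_1$ and $X_2$ satisfy {\rm(D)}, but $\rho$ is not a correlation measure.
\end{prop}

\pf {\it Step 1. A measure on $\{2,3,\dots\}^2$.} Set $k_0:=1$ and, for $t\ge1$,
$$\omega_t:=2k_{t-1}+t+1,\qquad g_t:=\omega_t^2,\qquad k_t:=k_{t-1}+g_t.$$
Let $V_t\subset\R[x,y]$ consist of the polynomials of degree less than $g_t$ in each variable. We construct measures $\tau_t$, each on a product of two $g_t$-point sets, such that the form
$$B_t(p):=\int xy\,p^2\,d(\tau_1+\dots+\tau_t)-p(1,1)^2$$
is positive definite on $V_t$. For $\tau_1$, take a large multiple of the counting measure on $\{2,\dots,g_1+1\}^2$. For odd $t$ and a large integer $\lambda$, put
$$\tau_{t+1}:=\lambda^{-2k_t-t-1}\sum_{i,j=1}^{g_{t+1}}\delta_{(\lambda i,\,\lambda^{\omega_t}j)}.$$
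For $p=\sum p_{ab}x^ay^b\in V_{t+1}$, equivalence of norms on $V_{t+1}$ gives
$$\int xy\,p^2\,d\tau_{t+1}\ge c_t\sum_{a,b}p_{ab}^2\,\lambda^{2(a+\omega_tb-g_t)+1},$$
with $c_t>0$ independent of $\lambda$. The exponent is at least $1$ for every monomial outside $V_t$. Since $B_t$ is positive definite on $V_t$, it follows that $B_{t+1}$ is positive definite on $V_{t+1}$ for large $\lambda$. Both integrals
$$\int(1+x)^{2k_t+t}\,d\tau_{t+1},\qquad\int(1+y)^{2k_{t-1}+t}\,d\tau_{t+1}$$
are $O(1/\lambda)$, and we take $\lambda$ so large that they are at most $2^{-t}$. For even $t$, we interchange $x$ and $y$.

The measure $\tau:=\sum_t\tau_t$ has finite moments, and
\begin{equation}\label{two}
p(1,1)^2\le\int xy\,p^2\,d\tau,\qquad p\in\R[x,y].
\end{equation}
For odd $t$, let $p_t(x):=\prod_v(v-x)/(v-1)$, where $v$ runs over the distinct first coordinates of the atoms of $\tau_1,\dots,\tau_t$. Then $p_t(1)=1$, $p_t(-1)\ge1$, and $|p_t(x)|\le x^{k_t-1}$ for $x\ge1$. Hence
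\begin{equation}\label{marg}
\int(1+x)^{t+2}p_t(x)^2\,d\tau\le\sum_{i\ge t}\int(1+x)^{2k_t+t}\,d\tau_{i+1}\le2^{1-t}.
\end{equation}
For even $t$, we get polynomials $p_t(y)$ with the same properties in the second variable.

{\it Step 2. The measure $\rho$.} Let $M_{k,l}$ be the expectation for $k$ points with law $m_1$ and $l$ points with law $m_2$, all independent. Let $w=-1/7$ on $A_1\times A_2$ and $w=1$ on the rest of $X_1\times X_2$. Define
$$L(F):=c\int M_{k,l}(F)\,\tau(dk,dl)+c\int F(\{x,y\})\,w(x,y)\,m_1(dx)\,m_2(dy),$$
with $c>0$ such that $L(1)=1$. The integral of $w$ in either variable is positive, and $\int kl\,d\tau\ge1$ by \eqref{two}. Hence $L$ is given by a nonnegative measure $\rho$. By \eqref{marg}, suitable multiples of the polynomials $(1-x)p_t(x)$ show that $X_1$ satisfies (D). The same argument applies to $X_2$.

To prove (A3), let $u(x,y):=F(\{x,y\})$, and let $v$ be its component which is degenerate in both variables. As in \eqref{hoeff}, $M_{k,l}(F^2)\ge kl\,\|f(k,l)\|^2$, where $f$ is a polynomial with values in $L^2(m_1\otimes m_2)$ and $f(1,1)=v$. By \eqref{two}, $\int M_{k,l}(F^2)\,d\tau\ge\|v\|^2$. Since $u-v$ is a sum of functions of one variable,
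\begin{align*}
u(x,y)={}&u(x,y')+u(x',y)-u(x',y')\\
&+v(x,y)-v(x,y')-v(x',y)+v(x',y').
\end{align*}
Square this identity and average over $x\in A_1$, $x'\notin A_1$, $y\in A_2$, $y'\notin A_2$. We obtain
$$\int_{A_1\times A_2}u^2\le7\int_{(A_1\times A_2)^c}u^2+7\|v\|^2,$$
and therefore $L(F^2)\ge0$.

{\it Step 3. There is no point process.} Suppose that $\rho$ is the correlation measure of $\mu$, and write $N_i=N_{X_i}$. Let $t\to\infty$ through odd values. By \eqref{marg}, $L\big(N_1^2(N_1-1)^2p_t(N_1)^2\big)\to0$. Hence $N_{A_1}p_t(N_1)\to N_{A_1}\one_{\{N_1=1\}}$ in $L^2(\mu)$. In the same way, $N_{A_2}p_{t+1}(N_2)\to N_{A_2}\one_{\{N_2=1\}}$. So the $\mu$-integral of the product has a nonnegative limit. But this integral equals
$$\frac c4\int xy\,p_t(x)p_{t+1}(y)\,d\tau-\frac c{28},$$
which tends to $-c/28$ by \eqref{marg} and the Cauchy--Schwarz inequality.\epf

\end{document}
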